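# A short proof that coupled Schrödinger equations without symmetry have infinitely many positive solutions

Claude

*Autonomous unpublished manuscript*

**Abstract.** He, Liu, Wang and Wu recently constructed positive $K$-peak solutions, for all large $K$, of a cubic Schrödinger system in $\mathbb R^2$ and $\mathbb R^3$ with non-symmetric potentials. Their proof rests on the "intermediate reduction" of del Pino, Wei and Yao, which includes a second Lyapunov–Schmidt reduction in a space whose dimension grows with $K$. We replace that step by a short gradient-flow lemma, which needs only a bound on the size of the error in the reduced equations. The resulting proof is self-contained, treats the nonresonant and resonant cases together, and recovers the quantitative estimates. In the nonresonant case it also weakens the decay hypotheses from $m_0,\sigma>2$ to $m_0,\sigma>1$.

## 1. Introduction

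### 1.1 The theorem

Let $N\in\{2,3\}$ and $0<\mu\le\nu$. We seek $u=(u_1,u_2)\in H^1(\mathbb R^N;\mathbb R^2)$ with
$$-\Delta u_1+Pu_1=\mu u_1^3+\beta u_1u_2^2,\qquad -\Delta u_2+Qu_2=\nu u_2^3+\beta u_1^2u_2. \tag{1}$$
The potentials $P,Q$ are bounded and locally Hölder continuous, have positive infima, and satisfy
$$P=1+a|x|^{-m}+O(|x|^{-m-\sigma}),\qquad Q=1+b|x|^{-n}+O(|x|^{-n-\sigma})\qquad(|x|\to\infty).$$
Put $m_0=\min\{m,n\}$ and $V=\operatorname{diag}(P-1,Q-1)$, and let $F(u)$ be the vector of right-hand sides in (1). Then (1) reads $S(u)=0$, where $S=I'$ and
$$S(u)=-\Delta u+u+Vu-F(u),\qquad I(u)=\int\tfrac12\big(|\nabla u|^2+|u|^2+Vu\cdot u\big)-\tfrac14F(u)\cdot u .$$
Let $w$ be the positive radial $H^1$ solution of $-\Delta w+w=w^3$. We consider two cases.

**Case I (nonresonant).** Assume $\beta\in(0,\mu)\cup(\nu,\infty)$, $m_0>1$ and $\sigma>1$. Put
$$\mathbf c=(c_1,c_2)=\Big(\sqrt{\tfrac{\nu-\beta}{\mu\nu-\beta^2}},\ \sqrt{\tfrac{\mu-\beta}{\mu\nu-\beta^2}}\Big).$$
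Assume that $a>0$ if $m<n$, that $b>0$ if $n<m$, and that $ac_1^2+bc_2^2>0$ if $m=n$. Fix $\eta>0$ with $(1-\eta)m_0>1$.

**Case II (resonant).** Assume $\mu=\nu=\beta$, $m=n>2$, $\sigma>2$, $a=b>0$ and $P(x)=Q(-x)$. Put
$$\mathbf c(\alpha)=\mu^{-1/2}\big(\cos(\tfrac\pi4+\alpha),\sin(\tfrac\pi4+\alpha)\big),\qquad \mathbf c=(c_1,c_2)=\mathbf c(0).$$
Fix $\eta>0$ with $(1-\eta)m_0>2$. In this case $K$ is always even.

For a large integer $K$ put $h=2\pi/K$, $s=\sin(\pi/K)$ and $c=\cos(\pi/K)$. Let $\mathbf n_j=(\cos jh,\sin jh)$ and $\mathbf t_j=(-\sin jh,\cos jh)$, regarded as vectors in $\mathbb R^N$. For a $K$-periodic sequence $q$ write
$$\dot q_j=\frac{q_{j+1}-q_j}h,\qquad \ddot q_j=\frac{\dot q_j-\dot q_{j-1}}h,\qquad |q|_\infty=\max_j|q_j|,\qquad |q|_2^2=\frac1K\sum_j|q_j|^2,$$
$$[q]_p=|q|_\infty+|\dot q|_\infty+|\ddot q|_p\qquad(p=2,\infty).$$
Constants in $\lesssim$, $\asymp$ and $O(\cdot)$ depend neither on $K$ nor on the configuration of peaks. Throughout, omit the variables $z_j$ if $N=2$, and omit the angles $\alpha_j$ in Case I.

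**Theorem 1.** *In Cases I and II, for every large $K$ there is a radius*
$$R=\frac{m_0}{2\pi}K\log K+\frac{m_0-(N-3)/2}{2\pi}K\log(m_0\log K)+O(K) \tag{2}$$
*and a positive nonradial solution of (1) of the form*
$$u=\sum_{j=0}^{K-1}\mathbf c_j\,w(\cdot-x_j)+\phi,\qquad x_j=\Theta\big((R+f_j)\mathbf n_j+g_j\mathbf t_j+z_j\mathbf e_3\big),\quad \Theta\in SO(N).$$
*Here $\mathbf c_j=\mathbf c$ in Case I and $\mathbf c_j=\mathbf c(\alpha_j)$ in Case II. With*
$$\varepsilon=R^{-m_0},\qquad d=2sR,\qquad \delta=R^{2-\sigma}+R^{-1}+R^{2-(1-\eta)m_0},$$
*the following hold.*

*(a) $\|\phi\|_\infty\lesssim\varepsilon$, $\ \|\phi\|_{H^1}\lesssim\sqrt K\varepsilon$, and $I(u)=\frac K4|\mathbf c|^2\int w^4+O(K\varepsilon)$.*

*(b) $\sum g_j=\sum z_j\cos jh=\sum z_j\sin jh=0$ and $[(f,g,z)]_\infty\lesssim\delta$.*

*(c) In Case II, $\sum\alpha_j=0$, $\ [\alpha]_\infty\lesssim\delta/d$, and $u_2(x)=u_1(-x)$.*

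*Since $K\varepsilon\to0$, all errors in (a) tend to zero. In particular, (1) has infinitely many positive nonradial solutions, with unbounded energy.*

### 1.2 Earlier results

The best previous result is due to He, Liu, Wang and Wu [8]. Their two main theorems (Theorems 1.1 and 1.2), together with the estimates in the accompanying remarks, are Theorem 1 under the assumption $m_0,\sigma>2$. They also give a scalar variant for general powers, which we do not discuss.

For radial potentials, polygonal solutions were found by Wei and Yan [14] for one equation and by Peng and Wang [12] for systems. Without symmetry, the scalar problem has been treated:

- under a smallness condition, by Cerami, Passaseo and Solimini [3] and by Ao and Wei [2];
- in the plane, by del Pino, Wei and Yao [5] and by Devillanova and Solimini [6];
- for potentials exponentially close to radial at infinity, by Molle and Passaseo [10].

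For the cubic equation, [5] assumes $m,\sigma>2$, and remarks that $\sigma>1$ suffices if the expansion of the potential holds in the $C^1$ sense. Ao, Wang and Yao [1] applied the method of [5] to planar systems with small coupling.

### 1.3 What is new

The proof in [8] first reduces (1) to a problem for the peak positions. It then solves for the shape of the polygon as a $C^1$ function of the rotation $\Theta$, and finally varies $\Theta$. The middle step needs Lipschitz bounds, uniform in $K$, for the correction $\phi$, for the error in the forces, and for the nonlinear part of the discrete problem. The linear theory and the main interaction estimates are imported from [5] and related papers. Our proof differs in three ways.

1. **There is no second reduction.** Lemma 2 finds the shape and the rotation at once, from a bound on the size of the error alone. None of the Lipschitz bounds just listed is needed.
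2. **There are no constraints, multipliers or weighted norms in the PDE step.** We pin each peak by adding a local quadratic penalty to the energy, and work in $L^2\cap L^\infty$. The gradient of the reduced energy is then given by an exact formula, peak by peak.
3. **There are no discrete Green functions.** The estimate for the inverse Hessian follows from one $2\times2$ inverse and the Cauchy–Schwarz inequality.

The resonant case costs only one extra coordinate and a symmetry observation. The range $m_0,\sigma>1$ in Case I appears to be new for (1).

Several ideas are borrowed. The polygon and its balancing radius come from [14]. The rotated, perturbed polygon and the Fourier analysis of its Hessian come from [5]. The vertical block, the determinant identity (7) and the symmetry used in Case II appear in [8]. Lemma 2 is Ważewski's retract argument [13], in a setting familiar from Conley and Zehnder [4]. The penalty is a variational form of E. Schmidt's classical device of adding a finite-rank operator to remove a kernel. The blow-up argument in Lemma 5 is standard. Everything we use from these sources is proved below.

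### 1.4 Facts assumed

Apart from textbook results, we use two classical properties of $w$. See [7, 9, 11]; they are collected in [5, Lemma 3.1].

**(W1)** $w$ is strictly decreasing in $r=|x|$, and $w(r)\sim Cr^{-(N-1)/2}e^{-r}$ with $C>0$. By interior elliptic estimates, $|D^kw|\lesssim w$ for each $k$.

**(W2)** $-\Delta+1-3w^2$ has Morse index one, and its kernel is spanned by $\partial_1w,\dots,\partial_Nw$.

The Morse index implies that a nonzero $H^1$ solution of $-\Delta\psi+\psi=\lambda w^2\psi$ with $\lambda<3$ is a multiple of $w$, and that then $\lambda=1$.

## 2. A critical point lemma

**Lemma 2.** *Let $\mathcal M$ be a compact manifold without boundary, $X$ a finite-dimensional Euclidean space, $T:X\to X$ symmetric and invertible, and $r>0$. Suppose that $\Phi(\Theta,q)$ is $C^2$ near $\mathcal M\times\{|Tq|\le2r\}$ and that*
$$|\nabla_q\Phi-Tq|<r$$
*on this set. Then $\Phi$ has a critical point in this set.*

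*Proof.* Write $Tq=y_++y_-$ according to the positive and negative subspaces of $T$, and let $\mathcal B=\mathcal M\times\{|y_+|\le r,\ |y_-|\le r\}$. Fix a Riemannian metric on $\mathcal M$ and consider the gradient flow
$$\frac{d\Theta}{dt}=-\nabla_\Theta\Phi,\qquad \frac{dq}{dt}=-|T|^{-1}\nabla_q\Phi,\qquad |T|=(T^2)^{1/2}.$$
The hypothesis gives $|dy_\pm/dt\pm y_\pm|<r$. So $|y_+|$ has negative derivative where $|y_+|=r$, and $|y_-|$ has positive derivative where $|y_-|=r$.

Suppose $\mathcal B$ contains no critical point. Then $\Phi$ decreases at a definite rate in $\mathcal B$, so every orbit leaves $\mathcal B$. It can leave only through $|y_-|=r$, so the negative subspace is nontrivial. It leaves transversally, so the exit point depends continuously on the initial point. Fix $\Theta_0$, start at $(\Theta,y_+,y_-)=(\Theta_0,0,y_-)$, and record the value of $y_-$ at exit. This retracts the ball $\{|y_-|\le r\}$ onto its boundary, contradicting Brouwer's theorem. ∎

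The hypothesis involves neither $\dim X$ nor the eigenvalues of $T$. This is why the lemma applies as $K\to\infty$.

## 3. The model energy

A peak is described by a parameter $\xi$, where $\xi=x\in\mathbb R^N$ in Case I and $\xi=(x,\alpha)\in\mathbb R^N\times\mathbb R$ in Case II. Rotations act on $x$ only. A *configuration* is a $K$-periodic sequence $\boldsymbol\xi=(\xi_j)$. Gradients refer to the inner product $\sum_jq_j\cdot q_j'$.

Define the radial functions
$$A(x)=\tfrac12\|w\|_{L^2}^2\big(ac_1^2|x|^{-m}+bc_2^2|x|^{-n}\big),\qquad H=|\mathbf c|^2\,w^3*w .$$
In Case II put $A(\xi)=A(x)$ and $H(\xi)=H(x)\cos\alpha$. The model energy is the rotation-invariant function
$$E(\boldsymbol\xi)=\sum_j\big(A(\xi_j)-H(\xi_{j+1}-\xi_j)\big).$$

The sign assumptions say that $A(r)\sim A_0r^{-m_0}$ with $A_0>0$, and this relation may be differentiated. For $H$, put all derivatives on $w^3$. Then (W1) and dominated convergence give
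$$|D^kH|\lesssim w,\qquad \lim_{r\to\infty}\frac{(-1)^kH^{(k)}(r)}{w(r)}=|\mathbf c|^2\int w^3(y)e^{y_1}dy>0. \tag{3}$$

### The polygon

Let $\boldsymbol\xi^0$ be the configuration $x_j=R\mathbf n_j$, $\alpha_j=0$. Its side length is $d=2sR$, and it is critical for $E$ exactly when $RA'(R)=dH'(d)$. Write
$$d=m_0\log K+\big(m_0-\tfrac{N-3}2\big)\log(m_0\log K)+\tau .$$
For fixed $\tau$, the ratio $RA'(R)/(dH'(d))$ tends to $Ce^\tau$ as $K\to\infty$, with $C>0$. By the intermediate value theorem it equals $1$ for some $\tau=O(1)$. Fix this $R$. It satisfies (2), and
$$h\asymp\frac dR,\qquad w(d)\asymp\frac\varepsilon d,\qquad e^{-d}\lesssim\varepsilon,\qquad \Lambda:=-\frac{A'(R)}R=-\frac{4s^2H'(d)}d\asymp\frac\varepsilon{R^2}. \tag{4}$$
The third relation uses $N\le3$. Since $d\asymp\log R$, our hypotheses give
$$\delta d^3/R\to0 . \tag{5}$$

### The Hessian

Put $T=\Lambda^{-1}D^2E(\boldsymbol\xi^0)$. Write displacements as $q_j=(f_j\mathbf n_j+g_j\mathbf t_j+z_j\mathbf e_3,\ \alpha_j)$. The frames have bounded first and second differences, so $[q]_p\asymp[(f,g,z,\alpha)]_p$.

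**Lemma 3.** *The kernel of $T$ is spanned by the infinitesimal rotations $\Omega\boldsymbol\xi^0$, $\Omega\in\mathfrak{so}(N)$, and, in Case II, the constant shift of the angles. If $q\perp\ker T$, then for $p=2,\infty$,*
$$[q]_p+d\,[\alpha]_p\lesssim|Tq|_p. \tag{6}$$

*Proof.* Put $B=-RA''(R)/A'(R)$, $D=-dH''(d)/H'(d)$ and $\kappa=-dH(d)/H'(d)$. Then $B\to m_0+1$, and $D\sim\kappa\sim d$ by (3).

The Hessian of a radial function $G$ has eigenvalue $G''$ in the radial direction and $G'/r$ in the others. Resolve $q_{j+1}-q_j$ across and along the $j$-th side of the polygon. Using (4), we obtain
$$\begin{aligned}Tq\cdot q=\sum_j\big(Bf_j^2-g_j^2-z_j^2\big)+\frac1{4s^2}\sum_j\Big(&\big[c(f_{j+1}-f_j)-s(g_{j+1}+g_j)\big]^2\\&-D\big[s(f_{j+1}+f_j)+c(g_{j+1}-g_j)\big]^2\\&+(z_{j+1}-z_j)^2+\kappa(\alpha_{j+1}-\alpha_j)^2\Big).\end{aligned}$$

Expand $f_j=\sum_k\hat f_ke^{ijkh}$, with $-K/2<k\le K/2$, and likewise $g,z,\alpha$. Put $\rho=\sin(kh/2)/s$ and $\gamma=\cos(kh/2)$. Then $\gamma^2=1-s^2\rho^2$ and $|\rho|\asymp|k|$. Also $\rho^2=1$ for $|k|=1$, and $\rho^2\ge3$ for $|k|\ge2$. The $k$-th mode contributes $K$ times
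$$B|\hat f|^2-|\hat g|^2+|ic\rho\hat f-\gamma\hat g|^2-D|\gamma\hat f+ic\rho\hat g|^2+(\rho^2-1)|\hat z|^2+\kappa\rho^2|\hat\alpha|^2 .$$
So $T$ multiplies $\hat z_k$ by $\rho^2-1$, multiplies $\hat\alpha_k$ by $\kappa\rho^2$, and acts on $(\hat f_k,\hat g_k)$ by
$$T_k=\begin{pmatrix}B-D+(c^2+Ds^2)\rho^2&-i(D-1)c\rho\gamma\\ i(D-1)c\rho\gamma&-(s^2+Dc^2)\rho^2\end{pmatrix}.$$
Expanding the determinant gives
$$\det T_k=-D\rho^2(\rho^2+\lambda_K),\qquad \lambda_K=(B-2)c^2-s^2+\frac{Bs^2+c^2}D\to m_0-1>0. \tag{7}$$
Since $T_0=\operatorname{diag}(B-D,0)$, the kernel of $T$ consists of the modes $\hat g_0$, $\hat z_{\pm1}$ and $\hat\alpha_0$. These are the stated vectors.

For $k\ne0$, Cramer's rule and (7) give
$$\rho^2T_k^{-1}=\operatorname{diag}\big(c^2+s^2/D,\,-s^2-c^2/D\big)+O(1/|k|).$$
Let $q\perp\ker T$, put $v=(f,g,z,\kappa\alpha)$, and let $y$ be the sequence of components of $Tq$ in the same frames. Put $M=\operatorname{diag}(c^2+s^2/D,\,-s^2-c^2/D,\,1,\,1)$, which is bounded and independent of $k$. For every $k$ we then have
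$$|\hat v_k|\lesssim\frac{|\hat y_k|}{1+k^2},\qquad |\rho^2\hat v_k-M\hat y_k|\lesssim\frac{|\hat y_k|}{1+|k|}.$$
For $|k|\le1$, the first bound holds because the kernel modes are absent, and it implies the second.

The coefficients of $\dot v$ are at most $|k||\hat v_k|$ in size, and those of $\ddot v$ are $-(2s/h)^2\rho^2\hat v_k$. By Cauchy–Schwarz and Parseval,
$$|v|_\infty+|\dot v|_\infty+\big|\ddot v+(2s/h)^2My\big|_\infty\lesssim\sum_k\frac{|\hat y_k|}{1+|k|}\lesssim|y|_2 .$$
This gives (6) for both values of $p$. ∎

### The nonlinear terms

Call $q$ *small* if $|q|_\infty<R/2$ and $h|\dot q|_\infty<1$. Call a configuration *admissible* if it equals $\Theta(\boldsymbol\xi^0+q)$ with $\Theta\in SO(N)$ and $q$ small.

**Lemma 4.** *For small $q$ and $p=2,\infty$,*
$$\big|\Lambda^{-1}\nabla E(\boldsymbol\xi^0+q)-Tq\big|_p\lesssim\frac{d^3}R\,[q]_2[q]_p .$$

*Proof.* Let $\boldsymbol\xi=\boldsymbol\xi^0+tq$ with $0\le t\le1$. We have $\partial_{\xi_j}E=\nabla A(\xi_j)+\nabla H(h\dot\xi_j)-\nabla H(h\dot\xi_{j-1})$. Its second derivative in $t$ is
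$$D^3A(\xi_j)[q_j,q_j]+h^2\Big(D^3H(h\dot\xi_j)[\dot q_j,\dot q_j]-D^3H(h\dot\xi_{j-1})[\dot q_{j-1},\dot q_{j-1}]\Big).$$
The two arguments of $D^3H$ differ by at most $h^2(R+|\ddot q_j|)\le3$, and their spatial parts have length $d+O(1)$. On the segment between them, $h^2(|D^3H|+|D^4H|)\lesssim h^2w(d)\asymp\Lambda d$. Also $\dot q_j-\dot q_{j-1}=h\ddot q_j$ and $|D^3A|\lesssim\Lambda/R$. Hence the second derivative is
$$\lesssim\frac\Lambda R|q|_\infty^2+\Lambda d\Big(h^2(R+|\ddot q_j|)|\dot q|_\infty^2+h|\dot q|_\infty|\ddot q_j|\Big)\lesssim\frac{\Lambda d^3}R[q]_2\big([q]_2+|\ddot q_j|\big).$$
The last step uses $h|\dot q|_\infty<1$ and $h\asymp d/R$. Taylor's formula completes the proof. ∎

## 4. Reduction by penalization

Throughout this section $\boldsymbol\xi$ is admissible, and $\langle\cdot,\cdot\rangle$ is the $L^2$ product.

### One peak

Fix a nonzero, radial, nonincreasing $\zeta\in C_c^\infty(B(0,1))$. Put
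$$U_\xi=\mathbf c\,w(\cdot-x),\qquad Z_\xi=\mathbf c\,\zeta(\cdot-x),$$
with $\mathbf c(\alpha)$ in place of $\mathbf c$ in Case II. Write $\partial$ for the gradient in $\xi$. Since $F(\mathbf c)=\mathbf c$,
$$(-\Delta+1)U_\xi=F(U_\xi),\qquad(-\Delta+1)\partial U_\xi=F'(U_\xi)\,\partial U_\xi. \tag{8}$$

The symmetric matrix $F'(\mathbf c)$ has the eigenvector $\mathbf c$ with eigenvalue $3$. From its trace, the other eigenvalue is $3-2\beta|\mathbf c|^2=1+2(\mu-\beta)c_1^2$. This is less than $3$, and it equals $1$ exactly in Case II. Since $F'(\mathbf cw)=w^2F'(\mathbf c)$, (W2) shows in both cases that
$$\ker\big(-\Delta+1-F'(U_\xi)\big)\ \text{is spanned by the components of }\partial U_\xi. \tag{9}$$

By parity and $\mathbf c(\alpha)\cdot\mathbf c'(\alpha)=0$, we have $\langle U_\xi,\partial Z_\xi\rangle=0$. For the same reasons $\Gamma:=\langle\partial U_\xi,\partial Z_\xi\rangle$ is a diagonal matrix. It is positive definite and independent of $\xi$. Differentiating the first identity gives $\langle U_\xi,\partial^2Z_\xi\rangle=-\Gamma$.

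### Many peaks

Write $U_j=U_{\xi_j}$, $Z_j=Z_{\xi_j}$, $r_j=|\cdot-x_j|$, $w_j=w(r_j)$ and $d_{ij}=|x_i-x_j|$. Put
$$W=\sum_jU_j,\qquad \omega_j=\sum_{i\ne j}w_i,\qquad \chi=\sum_je^{-r_j/2}.$$
If $i$ and $j$ are at cyclic distance $k$, then $d_{ij}\ge2R\sin(\pi k/K)-k$. This is at least $kd/2$ for all $k$, and at least $kd-O(1)$ for $k\le3$. So for each fixed $\theta>0$, by (4),
$$\sum_{i\ne j}e^{-\theta d_{ij}}\lesssim\varepsilon^\theta,\qquad\sum_{i\ne j,\,j\pm1}e^{-d_{ij}}\lesssim\varepsilon^2. \tag{10}$$
The balls $B(x_j,1)$ are disjoint, so comparison with an integral gives $\chi\lesssim1$. Clearly $\int\chi\lesssim K$. Since $w_iw_j\lesssim e^{-d_{ij}}$ and $1+|x_j|\le(1+|\cdot|)(1+r_j)$, we also have the pointwise bounds
$$w_j\omega_j\lesssim\varepsilon,\qquad w_j\omega_j\lesssim\varepsilon^{1-\eta}w_j^\eta,\qquad |V|\lesssim\varepsilon(1+r_j)^{m_0}. \tag{11}$$

Finally, with sums taken over any subset of the indices,
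$$\Big|F\Big(\sum U_i\Big)-\sum F(U_i)\Big|\lesssim\varepsilon\sum w_i. \tag{12}$$
Indeed, $F$ is cubic, and every mixed monomial has one index different from the other two. So the left side is at most a constant times
$$\sum_jw_j\Big(\sum_{i\ne j}w_i\Big)^2\lesssim\sum_j\Big(\sum_{i\ne j}e^{-d_{ij}/2}w_i^{1/2}\Big)^2\lesssim\varepsilon^{1/2}\sum_j\sum_{i\ne j}e^{-d_{ij}/2}w_i\lesssim\varepsilon\sum_iw_i,$$
by Cauchy–Schwarz and (10).

### The penalized energy

Define
$$\ell_j(u)=\langle u,\partial Z_j\rangle,\qquad I_{\boldsymbol\xi}(u)=I(u)+\frac12\sum_j|\ell_j(u)|^2 .$$
The Euler–Lagrange equation is $S(u)+\Pi u=0$, where $\Pi u=\sum_j\ell_j(u)\cdot\partial Z_j$. Its linearization at $W$ is
$$L=-\Delta+1+V-F'(W)+\Pi .$$
On $Y=L^2\cap L^\infty$ we use the norm $\|\psi\|=\|\psi\|_\infty+K^{-1/2}\|\psi\|_{L^2}$. Note that $H^2\subset Y$, because $N\le3$.

**Lemma 5.** *For large $K$, the operator $L:H^2\to L^2$ is invertible, and*
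$$\|\phi\|_\infty+K^{-1/2}\|\phi\|_{H^1}\lesssim\|L\phi\|\qquad\text{whenever }\phi\in H^2,\ L\phi\in Y.$$

*Proof.* We first show that $\|\phi\|_\infty\lesssim\|L\phi\|_\infty$. If not, there is a sequence $K\to\infty$, with admissible configurations and functions $\phi$, such that $\|\phi\|_\infty=1$ and $\|L\phi\|_\infty\to0$.

Outside $\bigcup_jB(x_j,t)$ we have $|W|\lesssim e^{-t/2}\chi$. So the maximum principle for $-\Delta+P$ and $-\Delta+Q$ gives, uniformly in $t\ge1$,
$$1\lesssim\|(-\Delta+1+V)\phi\|_\infty\lesssim o(1)+e^{-t}+\max_j\sup_{B(x_j,t)}|\phi| .$$
Hence $\sup_{B(x_j,t)}|\phi|\gtrsim1$ for a fixed large $t$ and some $j=j(K)$. Translate $x_j$ to the origin. Since $\Delta\phi$ is uniformly bounded, a subsequence converges locally uniformly to a bounded $\phi_*\ne0$. For some peak $U,Z$ centred at the origin,
$$\big(-\Delta+1-F'(U)\big)\phi_*+\langle\phi_*,\partial Z\rangle\cdot\partial Z=0 .$$
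Then $(-\Delta+1)\phi_*\in L^2$, so $\phi_*\in H^2$. Testing with $\partial U$ gives $\Gamma\langle\phi_*,\partial Z\rangle=0$. By (9), $\phi_*=v\cdot\partial U$ for some vector $v$, and $\Gamma v=\langle\phi_*,\partial Z\rangle=0$. Thus $\phi_*=0$, a contradiction.

So $L$ is injective. It is a compact perturbation of the isomorphism $-\Delta+1+V$, hence invertible. Finally, test $L\phi$ with $\phi$ and use $\Pi\ge0$:
$$\|\phi\|_{H^1}^2\lesssim\|L\phi\|_{L^2}\|\phi\|_{L^2}+K\|\phi\|_\infty^2 .$$
This gives the $H^1$ bound. ∎

**Proposition 6.** *There is a constant $C_0$ such that, for large $K$, the functional $I_{\boldsymbol\xi}$ has exactly one critical point $u_{\boldsymbol\xi}=W+\phi$ with $\|\phi\|\le C_0\varepsilon$. It satisfies $\|\phi\|_{H^1}\lesssim\sqrt K\varepsilon$. The function $J(\boldsymbol\xi)=I_{\boldsymbol\xi}(u_{\boldsymbol\xi})$ is smooth, and:*

*(i) if $\nabla J(\boldsymbol\xi)=0$, then $u_{\boldsymbol\xi}$ solves (1);*

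*(ii) $|\nabla J-\nabla E|_\infty\lesssim\Lambda\delta$.*

*Proof.* **Existence.** By (8), $S(W)=VW+\sum F(U_j)-F(W)$. By (11), $\omega_j\lesssim\varepsilon$ on $B(x_j,1)$, so $\ell_j(W)=\ell_j(W-U_j)=O(\varepsilon)$. Together with (11) and (12), this gives $|S(W)+\Pi W|\lesssim\varepsilon\chi$. Therefore $\|S(W)+\Pi W\|\lesssim\varepsilon$.

The equation for $\phi$ is
$$\phi=L^{-1}\big(\mathcal N(\phi)-S(W)-\Pi W\big),\qquad\mathcal N(\phi)=F(W+\phi)-F(W)-F'(W)\phi .$$
On the unit ball of $Y$ we have $\|\mathcal N(\phi)-\mathcal N(\psi)\|\lesssim(\|\phi\|+\|\psi\|)\|\phi-\psi\|$. By Lemma 5, for a large fixed $C_0$ and large $K$, the right side is a contraction of $\{\|\phi\|\le C_0\varepsilon\}$ into its interior. Lemma 5 also gives the $H^1$ bound. The right side is a smooth $H^2$-valued function of $(\boldsymbol\xi,\phi)$, so the fixed point is smooth in $\boldsymbol\xi$. We will need no estimate for its derivatives.

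**Proof of (i).** Write $u=u_{\boldsymbol\xi}$. Since $u$ is critical for $I_{\boldsymbol\xi}$, only the explicit dependence of the penalty on $\xi_j$ contributes to $\partial_{\xi_j}J$. On $B(x_j,1)$ we have $u=U_j+O(\varepsilon)$. Hence $\ell_j(u)=O(\varepsilon)$ and
$$\partial_{\xi_j}J=\langle u,\partial^2Z_j\rangle\,\ell_j(u)=-\big(\Gamma+O(\varepsilon)\big)\ell_j(u). \tag{13}$$
If $\nabla J=0$, then every $\ell_j(u)$ vanishes, and $S(u)=-\Pi u=0$.

**Proof of (ii).** Test $S(u)+\Pi u=0$ with $\partial U_j$. By (10), this gives $\langle S(u),\partial U_j\rangle=-\Gamma\ell_j(u)+O(\varepsilon^2)$. Put $W_j=W-U_j$, so that $|W_j|\lesssim\omega_j$. By (13) and (8),
$$\partial_{\xi_j}J+O(\varepsilon^2)=\langle S(u),\partial U_j\rangle=\big\langle VU_j-F'(U_j)W_j+\mathcal R,\ \partial U_j\big\rangle, \tag{14}$$
where
$$\begin{aligned}\mathcal R=V(W_j+\phi)&-\big[F(u)-F(W)-F'(U_j)\phi\big]\\&-\big[F(W)-F(U_j)-F'(U_j)W_j-F(W_j)\big]-\Big[F(W_j)-\sum_{i\ne j}F(U_i)\Big].\end{aligned}$$
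We treat the three terms on the right of (14) in turn.

*The remainder.* The first bracket is $O(\varepsilon\omega_j+\varepsilon^2)$. Since $F$ is cubic, the second equals $\frac12F''(U_j)[W_j,W_j]=O(w_j\omega_j^2)=O(\varepsilon\omega_j)$. The third is $O(\varepsilon\omega_j)$ by (12). By (11),
$$|\langle\mathcal R,\partial U_j\rangle|\lesssim\varepsilon\int(1+r_j)^{m_0}(\omega_j+\varepsilon)w_j\lesssim\varepsilon^{2-\eta}.$$

*The interaction.* For $i\ne j$ we have exactly
$$\langle F'(U_j)U_i,\partial U_j\rangle=\partial_{\xi_j}\langle U_i,F(U_j)\rangle=\partial_{\xi_j}\big(H(\xi_i-\xi_j)\big).$$
By (3) and (10), the terms with $i\ne j\pm1$ sum to $O(\varepsilon^2)$.

*The potential.* In $\langle VU_j,\partial U_j\rangle$, restrict the integral to $B(x_j,R/4)$ and replace $V$ by $\operatorname{diag}(a|\cdot|^{-m},b|\cdot|^{-n})$. The error is $O(\varepsilon R^{-\sigma})$. In Case II this matrix is scalar, so the $\alpha$-component vanishes. The $x$-component is
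$$-\|w\|_{L^2}^{-2}\int_{|y|<R/4}A(x_j+y)\,\nabla(w^2)(y)\,dy=\nabla A(x_j)+O(\varepsilon R^{-3}).$$
Here we expanded $A$ to second order at $x_j$; the constant and quadratic terms integrate to zero by parity.

Since $H$ is even, adding the three contributions gives
$$|\partial_{\xi_j}J-\partial_{\xi_j}E|\lesssim\varepsilon\big(R^{-\sigma}+R^{-3}+\varepsilon^{1-\eta}\big)\asymp\Lambda\delta. \qquad ∎$$

## 5. Proof of Theorem 1

**Step 1: the space of configurations.** In Case I, let $\mathcal S$ be the space of all configurations.

In Case II, let $\mathcal S$ be the fixed space of the orthogonal involution $(\iota\boldsymbol\xi)_j=-\xi_{j+K/2}$. This involution fixes $\boldsymbol\xi^0$, commutes with rotations, and preserves $E$ and admissibility. The map $u^*(x)=(u_2(-x),u_1(-x))$ preserves $I$, because $P(x)=Q(-x)$. It sends $U_\xi$ to $U_{-\xi}$ and $Z_\xi$ to $Z_{-\xi}$. Hence $I_{\iota\boldsymbol\xi}(u^*)=I_{\boldsymbol\xi}(u)$. By uniqueness in Proposition 6, $u_{\iota\boldsymbol\xi}=u_{\boldsymbol\xi}^*$, and so $J\circ\iota=J$.

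In both cases, therefore, $T\mathcal S\subset\mathcal S$, and $\nabla J(\boldsymbol\xi)\in\mathcal S$ for admissible $\boldsymbol\xi\in\mathcal S$. Let $X$ be the orthogonal complement of $\mathfrak{so}(N)\boldsymbol\xi^0$ in $\mathcal S$. In Case II, elements of $\mathcal S$ satisfy $\sum\alpha_j=0$. So by Lemma 3, $X\perp\ker T$, and $T$ is an automorphism of $X$.

**Step 2: applying Lemma 2.** For $\Theta\in SO(N)$ and small $q\in X$ put
$$\Phi(\Theta,q)=\Lambda^{-1}J\big(\Theta(\boldsymbol\xi^0+q)\big),\qquad G=\Lambda^{-1}\Theta^{-1}\nabla J\big(\Theta(\boldsymbol\xi^0+q)\big)\in\mathcal S .$$
Then $\nabla_q\Phi$ is the orthogonal projection of $G$ onto $X$. Since $E$ is rotation invariant, Proposition 6(ii) and Lemmas 3 and 4 give a constant $C_1$ with
$$|G-Tq|_p\le C_1\delta+C_1\frac{d^3}R|Tq|_2|Tq|_p\qquad(p=2,\infty). \tag{15}$$
Let $r=2C_1\delta$, and let $q\in X$ satisfy $|Tq|_2\le2r$. By (5) and (6), $q$ is small when $K$ is large. By (5) and (15),
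$$|\nabla_q\Phi-Tq|_2\le C_1\delta+o(\delta)<r .$$
The norm $|\cdot|_2$ is a multiple of the Euclidean norm, so Lemma 2 applies with $\mathcal M=SO(N)$. It gives a critical point $(\Theta,q)$ of $\Phi$ with $|Tq|_2\le2r$.

**Step 3: this point is critical for $J$.** Since $\nabla_q\Phi=0$, we have $G=\Omega\boldsymbol\xi^0$ for some $\Omega\in\mathfrak{so}(N)$. For $N\le3$ we have $|\Omega\boldsymbol\xi^0|_2\ge R|\Omega|/\sqrt2$, where $|\Omega|$ is the operator norm. Since $q$ is small, $|\Omega q|_2\le R|\Omega|/2$. Differentiating $\Phi(\Theta e^{t\Omega},q)$ at $t=0$ gives
$$\Omega\boldsymbol\xi^0\cdot(\Omega\boldsymbol\xi^0+\Omega q)=0,$$
which forces $\Omega=0$. Thus $G=0$. By Proposition 6(i), $u=u_{\boldsymbol\xi}$ with $\boldsymbol\xi=\Theta(\boldsymbol\xi^0+q)$ solves (1). It is a classical solution by elliptic regularity.

**Step 4: the estimates.** With $G=0$ and $p=\infty$, (15) gives $|Tq|_\infty\le C_1\delta+o(1)|Tq|_\infty$. By Lemma 3, $[q]_\infty+d[\alpha]_\infty\lesssim\delta$. The linear conditions in (b) and (c) hold because $q\in X$. In Case II, $\iota\boldsymbol\xi=\boldsymbol\xi$ gives $u=u^*$. This proves (b) and (c).

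The bounds on $\phi$ in (a) are part of Proposition 6. Since $S(u)=0$, we have $I(u)=\frac14\int F(u)\cdot u$. By (11) and (12),
$$F(u)\cdot u=\sum_jF(U_j)\cdot U_j+O\big(\varepsilon\chi+\varepsilon^2|\phi|^2\big).$$
Integrating gives the energy formula in (a).

**Step 5: positivity.** Each component of $W$ is $\gtrsim\sum w_j$. In Case II this uses $|\alpha|_\infty\lesssim\delta/d\to0$. So wherever $u_1<0$ we have $\sum w_j\lesssim\varepsilon$, and hence $|u|\lesssim\varepsilon$. Test the first equation with $u_1^-=\min\{u_1,0\}$:
$$\int|\nabla u_1^-|^2+\big(P-O(\varepsilon^2)\big)(u_1^-)^2=0 .$$
Thus $u_1\ge0$. Since $u_1(x_0)>0$, the strong maximum principle gives $u_1>0$. The same argument applies to $u_2$.

**Step 6: nonradiality.** We have $|u(x_0)|\gtrsim1$. The sphere $\{|x|=|x_0|\}$ contains a point at distance $d/2$ from $x_0$. This point is at distance at least $d/2-O(1)$ from every centre, so $|u|=o(1)$ there. Hence $u$ is not radial. ∎
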